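\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\SL}{\operatorname{SL}}
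\newcommand{\vir}{\mathrm{vir}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The Chow rings of moduli of Horikawa surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rational Chow ring of the Gieseker moduli space of surfaces of general type with $K^2=2p_g-4$, for every $p_g\geq 7$. It is generated by four tautological classes and by about $p_g/12$ classes of Horikawa's strata, none of which is tautological. We give closed formulas for the generators and for a complete set of relations. The top nonzero degree of the ring is $p_g/3+O(1)$, yet complete subvarieties of the moduli space have dimension at most $34$. When $8$ divides $K^2$ there is a second connected component, whose Chow ring we present with two generators and three relations.
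\end{abstract}

\maketitle

\section{Introduction}

Since Mumford \cite{Mum} introduced the tautological classes on the moduli space of curves $\cM_g$, it has been a basic problem to find generators and relations for the Chow ring of a moduli space, and to decide whether tautological classes suffice. For curves, the kappa classes generate the stable rational cohomology \cite{MW}, the tautological ring vanishes above degree $g-2$ \cite{Loo}, and complete subvarieties have dimension at most $g-2$ \cite{Dia}. The counterparts of $\cM_g$ in dimension two are Gieseker's moduli spaces of surfaces of general type \cite{Gie}. Donaldson \cite{Don} proposed to extend the enumerative geometry of $\cM_g$ to them, using generalized Miller--Morita--Mumford classes.

Little has been computed so far. Alexeev \cite{Ale1,Ale2} constructed tautological classes on moduli of stable varieties, studied them for products of curves and for Burniat surfaces, and found the Chow ring of a six-dimensional moduli space of Campedelli surfaces. Outside general type, Chow rings are known for elliptic surfaces over $\bP^1$ \cite{CK,CDI} and for K3 surfaces of degree two \cite{COP}. We know of no computation for a sequence of entire Gieseker spaces with unbounded invariants.

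Here we carry out this computation along the Noether line. Fix $p_g\geq 7$, set $n=p_g+2$, and let $\cM$ be the reduced moduli stack of complex canonical models with geometric genus $p_g$ and $K^2=2p_g-4$. Horikawa \cite{Hor} proved that these surfaces are exactly the double covers $X\to\bF_e$ of Hirzebruch surfaces such that:
\begin{enumerate}
\item $0\leq e\leq n/2$ and $e\equiv n \bmod 2$;
\item the branch curve lies in $|6\Delta+(n+3e)F|$, where $\Delta$ is a section with $\Delta^2=-e$ and $F$ is a fiber;
\item the branch curve is reduced and has only simple singularities.
\end{enumerate}
Moreover $X$ is regular, and the double cover is its canonical map onto a smooth rational normal scroll (see also \cite[VII.9]{BHPV} and \cite[Section 2]{RR}). The integer $e$ is the \emph{type} of $X$. The stack $\cM$ has dimension $7n$. If $8$ divides $K^2$, the surfaces of type $n/2$ form a connected component $\cM^{\mathrm{II}}$. All the other surfaces form the main component $\cM^{\mathrm{I}}$.

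Let $\rho$ be the universal family over $\cM$, and set $\kappa_i=\rho_*(c_1(\omega_\rho)^{i+2})$ and $\lambda_i=c_i(\rho_*\omega_\rho)$. The \emph{tautological ring} $R^*(\cM)\subset\CH^*(\cM)$ is generated by the pushforwards of all polynomials in the Chern classes of the virtual tangent bundle of $\rho$. Coefficients are rational throughout. We state the main theorem here in outline; the formulas are in Theorem \ref{thm:main}.

\begin{theorem}\label{intro:main}
Let $p_g\geq 7$.
\begin{enumerate}
\item The ring $R^*(\cM)$ is generated by $\kappa_1,\kappa_2,\lambda_1,\lambda_2$. In degrees at most $p_g/3$, its relations are generated by fourteen explicit polynomials, of degrees between $8$ and $14$.
\item As an $R^*(\cM)$-module, $\CH^*(\cM)$ is minimally generated by $1$ and by the classes $\zeta_f$ of the closures of the loci of surfaces of type $f>(n+1)/3$. There is one such class in each degree $m$ with $0\leq m<p_g/3$ and $m+p_g\equiv 2\bmod 4$.
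\item We have $\CH^*(\cM)\simeq\Lambda/I$. Here $\Lambda$ is the subring of an explicit product of rings generated by the elements \eqref{eq:restriction} and \eqref{eq:sigma}, and $I$ is generated by the classes {\rm(R1)--(R3)} of Definition \ref{def:relations}.
\item The cycle class map identifies $\CH^i(\cM)$ with $W_{2i}H^{2i}(\cM,\bQ)$.
\end{enumerate}
\end{theorem}

This description shows how the three theorems on curves quoted above change on the Noether line.

\begin{theorem}\label{intro:consequences}
Let $p_g\geq 7$.
\begin{enumerate}
\item The Chow ring of $\cM^{\mathrm I}$ is tautological if and only if $p_g\in\{7,10\}$.
\item For fixed $i$ and large $p_g$, the dimension of $\CH^i(\cM)$ depends only on $p_g \bmod 4$.
\item We have $\kappa_1^i\neq 0$ for $i\leq p_g/3$, and $\CH^i(\cM)=0$ for $i>p_g/3+26$.
\item Complete subvarieties of the coarse space of $\cM$ have dimension at most $34$, and there is one of dimension $7$.
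\end{enumerate}
\end{theorem}

In particular, the analogue of Mumford's conjecture fails: for all $p_g\geq 11$ there is a non-tautological algebraic class in $H^{2m}(\cM^{\mathrm I},\bQ)$ for some $m\leq 4$.

On the second component the answer is especially short. It involves tautological classes $\tau$ and $c$, of degrees one and two, defined in Section \ref{sub:taut}.

\begin{theorem}\label{intro:II}
Suppose that $p_g\geq 7$ and $8$ divides $K^2$. Define $g_7,g_8\in\bQ[\tau,c]$ by
\[ g_8+g_7z=v^2(v-z)(v-2z)(3v-4z)(5v-4z)(5v-8z)(5v-12z), \]
where $v=\tau+nz$ and $z^2=c$. Then
\[ \CH^*(\cM^{\mathrm{II}})\simeq\bQ[\tau,c]/(\tau g_7+ng_8,\ \tau g_8,\ cg_7). \]
The graded pieces of degrees $0,\dots,12$ have dimensions $1,1,2,2,3,3,4,4,4,2,2,1,1$, and the others vanish.
\end{theorem}

We do not treat $p_g\leq 6$, where the canonical image can be a plane or a cone, and we do not claim that the constants $26$ and $34$ are optimal.

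Several of our tools come from earlier work. We work over the stack of rank two bundles on $\bP^1$, as is done for trigonal curves in \cite{BV,CL}. Relations are obtained from bundles of principal parts, as in \cite{CK,CDI}, and from quotients of top Chern classes given by localization, as in \cite[Section 4]{CDI}. The division of the bad curves into those with multiple components, quadruple points and consecutive triple points is used for plane sextics in \cite{COP}. The additional difficulty here is that the dimension of the linear system of branch curves jumps with $e$. The ambient stack is then not a vector bundle, and we compute its Chow ring by restriction to strata, following Atiyah and Bott \cite{AB}. The jumps are what produce the non-tautological classes.

\subsection*{Structure of the paper}
Section \ref{sec:moduli} presents $\cM$, up to a gerbe, as the complement of a closed substack $\cD$ in a smooth stack of branch curves $\cV^\circ$. The Chow ring of $\cV^\circ$ is computed in Section \ref{sec:equivariant}.

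In Section \ref{sec:relations} we excise $\cD$ and obtain the Chow ring of $\cM$.

Section \ref{sec:consequences} completes the proofs of Theorems \ref{intro:main} and \ref{intro:consequences}, and Section \ref{sec:II} proves Theorem \ref{intro:II}.

\section{Moduli of Horikawa surfaces}\label{sec:moduli}

This Section describes $\cM$ in terms of branch curves (Proposition \ref{prop:gerbe}) and fixes convenient generators of the tautological ring (Proposition \ref{prop:taut}). We work over $\bC$, with the rational Chow groups of quotient stacks of \cite{EG}. We write $\eu$ for the top Chern class. For representations of a torus, we extend it multiplicatively to complexes.

\subsection{Basic notation}
Recall that $n=p_g+2\geq 9$. A \emph{type} is an integer $e\equiv n\bmod 2$ with $0\leq e\leq n/2$. The letters $e$ and $f$ always denote types. A type is \emph{high} if $3e>n+1$, and $e_0$ is the largest type which is not high. Thus
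\begin{equation}\label{eq:e0}
3e_0-1\leq n\leq 3e_0+4,\qquad e_0\geq\lfloor p_g/3\rfloor\geq 2.
\end{equation}
Set $m_0=0$ and $m_e=\min(e-1,n-2e)$ for $e>0$. Then $m_e\leq p_g/3$, and $m_e=n-2e$ if $e$ is high.

The bundle of type $e$ on $\bP^1$ is $E=\cO(\frac{n-e}2)\oplus\cO(\frac{n+e}2)$. Let $S=\Proj\Sym E\simeq\bF_e$, with tautological bundle $\cO(H)$. A line bundle on $S$ has \emph{bidegree} $(k,d)$ if its class is $dF-\frac k2K_{S/\bP^1}$, where $d\in\frac{kn}2+\bZ$. For $k\geq 0$ its direct image on $\bP^1$ is
\begin{equation}\label{eq:direct}
\bigoplus_{i=0}^k\cO\bigl(d+(i-\tfrac k2)e\bigr).
\end{equation}
So it has $H^2=0$ and Euler characteristic $(k+1)(d+1)$. It has $H^1=0$ if its degree $d-ke/2$ on $\Delta$ is nonnegative.

Branch curves are sections of $L=\cO(6H)\otimes(\det E)^{-2}$, which has bidegree $(6,n)$. For $f>0$, effective divisors of bidegree $(1,-f/2)$ exist only if $e\geq f$. They are the sums of $\Delta$ and $(e-f)/2$ fibers.

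\subsection{Stacks of branch curves}
Let $\cB$ be the quotient by $\SL_2$ of the stack of rank two bundles of degree $n$ on $\bP^1$ with $e\leq n/2$. It is a smooth quotient stack of finite type. Denote by $\cS\to\cP\to\cB$ the universal surface and line, and by $\cE$ and $\cL$ the universal versions of $E$ and $L$.

The locus of type $e$ is a smooth substack $\cB_e$ with normal bundle $H^1(\End E)$. It is the classifying stack of $\operatorname{Aut}(E)\rtimes\SL_2$, and it is closed in the open substack $\cB_{\leq e}$. For a stack over $\cB$, the subscripts $e$ and $\leq e$ denote restriction to these loci.

\begin{Def}
Let $\cV\to\cB$ be the stack of pairs $(E,s)$ with $s\in H^0(S,L)$. Let $\cV^\circ$ be the complement of the locus where $e>0$ and $s$ vanishes on $2\Delta$. Let $\cH\subset\cV^\circ$ be the open substack where $s$ defines a reduced curve with simple singularities, and set $\cD=\cV^\circ\smallsetminus\cH$.
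\end{Def}

The substack $\cV^\circ$ is open, because for each $f>0$ it is a closed condition that $s$ vanish on twice a divisor of bidegree $(1,-f/2)$.

Represent the derived direct image of $\cL$ on $\cB$ by a complex of vector bundles $K^0\to K^1$. Then $\cV$ is the zero locus of the induced section of $K^1$ on the total space of $K^0$. Over $\cB_{\leq e_0}$ it is a vector bundle, by \eqref{eq:direct}.

\begin{Lemma}\label{lm:smooth}
This section is transverse along $\cV^\circ$, so $\cV^\circ$ is smooth. The stratum $\cV_e^\circ$ is smooth of codimension $m_e$, and its normal bundle $\nu_e$ fits into an exact sequence
\begin{equation}\label{eq:normal}
0\to\nu_e\to H^1(\End E)\to H^1(S,L)\to 0.
\end{equation}
\end{Lemma}

\begin{proof}
The action of $\End E$ on $s\in H^0(\Sym^6E\otimes(\det E)^{-2})$ induces a map $H^1(\End E)\to H^1(S,L)$. It sends a first order deformation of $E$ to the obstruction to extending $s$, and its cokernel is the cokernel of the derivative of our section. So it suffices to prove that this map is surjective.

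The target vanishes unless $e$ is high. In that case write $s=(s_{-3},\dots,s_3)$ with $s_i\in H^0(\cO(n+ie))$. We have $s_{-3}=0$, hence $s_{-2}\neq 0$ on $\cV^\circ$. Up to a nonzero scalar, our map is
\[ H^1(\cO(-e))\xrightarrow{\ s_{-2}\ }H^1(\cO(n-3e)). \]
It is surjective because multiplication by $s_{-2}$ has torsion cokernel. Its kernel has dimension $(e-1)-(3e-n-1)=n-2e$.
\end{proof}

\subsection{Comparison with the Gieseker stack}
The bundle $\cN=\cO(3H)\otimes(\det\cE)^{-1}$ is a square root of $\cL$. Taking the square root of $s$ in its total space gives a family of double covers over $\cH$, whose dualizing sheaf is the pullback of $\cO(H)\otimes\omega_{\cP/\cB}$. As $\cH$ is reduced, we get a morphism $\cH\to\cM$.

\begin{Prop}\label{prop:gerbe}
This morphism is a $\mu_2$-gerbe. Hence $\cM$ is smooth, and $\cM$ and $\cH$ have the same rational Chow ring and cohomology.
\end{Prop}

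\begin{proof}
Define $\cH'$ like $\cH$, with $\operatorname{PGL}_2$ in place of $\SL_2$. Then $\cH\to\cH'$ is a $\mu_2$-gerbe, and we must invert $\cH'\to\cM$. Both stacks are reduced, so it is enough to do this canonically for families $\rho:X\to T$ with $T$ reduced.

The sheaves $\rho_*\omega_\rho^k$ are locally free and commute with base change. The maps $\Sym^k\rho_*\omega_\rho\to\rho_*\omega_\rho^k$ have constant rank, since all rational normal surface scrolls in $\bP^{p_g-1}$ have the same Hilbert function. As $T$ is reduced, their images are subbundles. So the canonical images form a flat, hence smooth, family $S\to T$.

The lines of self-intersection zero in the fibers are parametrized by a smooth conic $P\to T$, and $S\to P$ is a $\bP^1$-bundle. Set $\cO(H)=\cO_S(1)\otimes\omega_{P/T}^{-1}$, and let $E$ be its direct image on $P$. The map $X\to S$ is finite and flat of degree two, so it is given by a line bundle $N$ and a section $s$ of $N^2$. Duality identifies $\cO_S(1)$ with $\omega_{S/T}\otimes N$. Hence $N=\cO(3H)\otimes(\det E)^{-1}$, and $(P,E,s)$ is an object of $\cH'$. The two constructions are inverse to each other.
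\end{proof}

\subsection{Tautological classes}\label{sub:taut}
Set $z=c_1(\cO_{\cP}(1))$ and $\theta=c_1(\omega_{\cS/\cP})$. Then $c_1(\omega_{\cP/\cB})=-2z$ and $\theta^2=c_1(\cE)^2-4c_2(\cE)$. Define classes $\tau,a,b,c$ on $\cB$, of degrees $1,1,2,2$, by
\begin{equation}\label{eq:classes}
c_1(\cE)=\tau+nz,\qquad z^2=c,\qquad \theta^2=b+az.
\end{equation}
Let $A=\bQ[\tau,a,b,c]$ be the polynomial ring on these symbols. We have
\[ H=\tfrac12(\tau+nz-\theta),\qquad \ell:=c_1(\cL)=\tau+nz-3\theta. \]
The pushforward from $\cS$ to $\cB$ sends $1,z,\theta$ to zero and $z\theta$ to $-2$.

Let $\cF\to\cS$ be the $\bP^1$-bundle of nonreduced subschemes $\xi$ of length two in the fibers of $\cS\to\cB$. The class $x$ of the cotangent line of $\xi$ satisfies
\begin{equation}\label{eq:x}
(x-\theta)(x+2z)=0.
\end{equation}

\begin{Prop}\label{prop:taut}
The ring $R^*(\cM)$ is the image of $A$, and it is generated by $\kappa_1,\kappa_2,\lambda_1,\lambda_2$.
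\end{Prop}

\begin{proof}
The virtual tangent bundle of $\rho$ is the pullback of $T_{\cS/\cB}+\cN-\cL$, so $R^*(\cM)$ lies in the image of $A$. It contains the $\lambda_i$ by Grothendieck--Riemann--Roch. From $c_1(\omega_\rho)=H-2z$, and from Riemann--Roch for $\cE\otimes\omega_{\cP/\cB}$, we get
\[ \kappa_1=3(n-4)\tau+\tfrac12a,\qquad \lambda_1=\tfrac{n-2}2\tau+\tfrac14a, \]
and, modulo $(\tau,a)$,
\[ \kappa_2\equiv(n-4)\bigl(b+(n-4)^2c\bigr),\qquad -\lambda_2\equiv\tfrac{n-2}{24}\bigl(3b+n(n-4)c\bigr). \]
For $n\geq 9$ these equations can be solved for $\tau,a,b,c$.
\end{proof}

\section{Equivariant intersection theory on $\cV^\circ$}\label{sec:equivariant}

In this Section we embed the ring $\Lambda:=\CH^*(\cV^\circ)$ into the product of the Chow rings of the strata (Proposition \ref{prop:inject}). We then find its image (Proposition \ref{prop:generators}).

\subsection{Restriction to the strata}
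Write the equivariant Chern classes of the two summands of the bundle of type $e$ as $\frac12(\tau\mp w+(n\mp e)z)$. The ring $A_e:=\CH^*(\cB_e)$ is $\bQ[\tau,w,c]$ for $e>0$ and $\bQ[\tau,w^2,c]$ for $e=0$. Setting $c=z^2$, we view it inside $\bQ[\tau,w,z]$, the equivariant Chow ring of a point for a maximal torus. The restriction $A\to A_e$ is the surjection
\begin{equation}\label{eq:restriction}
\tau\mapsto\tau,\qquad a\mapsto 2ew,\qquad b\mapsto w^2+e^2c,\qquad c\mapsto c.
\end{equation}

For a linear form $y$ and an integer $d$, define
\[ \br{y}_d=\prod_{j=0}^d\bigl(y+(d-2j)z\bigr)\quad(d\geq-1),\qquad \br{y}_d=\frac1{\br{y}_{-d-2}}\quad(d\leq -1). \]
By Serre duality, this is $\eu(R\Gamma)$ of the line bundle of class $y+dz$ on $\bP^1$. Thus $\eu(R\Gamma)$ of the line bundle of class $y+dz-\frac k2\theta$ on $\bF_e$ is
\[ [k,d;y]_e=\prod_{i=0}^k\bigl\langle y+(i-\tfrac k2)w\bigr\rangle_{d+(i-k/2)e}. \]

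Let $O_e=\eu(H^1(S,L))$. It equals $\br{\tau-3w}_{3e-n-2}$ if $e$ is high, and $1$ otherwise. For $e>0$, the class of the subspace $H^0(L(-2\Delta))\subset H^0(L)$ is
\[ U_e=\begin{cases}\br{\tau-2w}_{n-2e}&\text{if $e$ is high},\\ \br{\tau-2w}_{n-2e}\br{\tau-3w}_{n-3e}&\text{otherwise}.\end{cases} \]
Set $U_0=0$. By excision,
\[ \CH^*(\cV_e^\circ)=\bar A_e:=A_e/(U_e). \]
We write $\alpha_e\in\bar A_e$ for the restriction of a class $\alpha\in\Lambda$.

\begin{Prop}\label{prop:inject}
The elements $O_e$ and $\eu(\nu_e)$ are not zero divisors in $\bar A_e$. The sequences
\begin{equation}\label{eq:AB}
0\to\bar A_e^{\,i-m_e}\to\CH^i(\cV^\circ_{\leq e})\to\CH^i(\cV^\circ_{\leq e-2})\to0
\end{equation}
are exact, and the ring homomorphism $\Lambda\to\prod_e\bar A_e$ is injective.
\end{Prop}

\begin{proof}
For $e=0$ both elements equal $1$. For $e>0$, the sequence \eqref{eq:normal} gives
\begin{equation}\label{eq:euler}
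O_e\cdot\eu(\nu_e)=\br{-w}_{e-2}\quad\text{in }\bar A_e.
\end{equation}
Every linear factor of $U_e$ involves $\tau$, so $U_e$ is coprime to $\br{-w}_{e-2}$. This proves the first claim.

The rest is the argument of \cite{AB}. Pushing forward from $\cV_e^\circ$ and restricting back is multiplication by $\eu(\nu_e)$, which is injective. Hence \eqref{eq:AB} is exact. It also follows that a class which vanishes on $\cV^\circ_{\leq e-2}$ and on $\cV_e^\circ$ vanishes on $\cV^\circ_{\leq e}$.
\end{proof}

If $g$ is a rational function in $\tau,w,z$, we write $\alpha_e=g$ to mean that $O_eg$ lies in $A_e$ and reduces to $O_e\alpha_e$ modulo $U_e$. By Proposition \ref{prop:inject}, this determines $\alpha_e$.

\subsection{Classes of families of ideals}
For $k\geq1$, let $|k,d|\to\cB$ be the stack of effective divisors of bidegree $(k,d)$. Let $D^0\to D^1$ represent the derived direct image of a line bundle of that bidegree. Then $|k,d|$ is the zero locus of a section of $D^1(1)$ on the bundle of lines in $D^0$. The universal divisor has class $u+dz-\frac k2\theta$, where $u$ differs from the hyperplane class by a multiple of $\tau$.

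A \emph{parameter stack} $\cT$ is a fiber product over $\cB$ of stacks chosen among $\cP$, $\cS$, $\cF$ and the $|k,d|$, or the zero locus of a section of a vector bundle on such a product. Localized top Chern classes \cite[14.1]{Ful} equip it with a class $[\cT]^\vir$. We will use that these operations commute with proper pushforwards and Gysin maps. On a zero locus of the expected dimension in a smooth stack, they give the fundamental cycle.

Let $\cI$ be the ideal of a flat family of subschemes of the fibers of $\cS$, parametrized by $\cT$. Assume that $H^2(L\otimes\cI_p)=0$ for all $p\in\cT$. The stack
\[ \cV(\cI)=\{(p,s): p\in\cT,\ s\in H^0(L\otimes\cI_p)\} \]
is proper over $\cV$. Like $\cV$, it is a zero locus in a vector bundle, now over $\cT$, so $[\cT]^\vir$ induces a class $[\cV(\cI)]^\vir$. For a polynomial $\alpha$ in Chern classes on $\cT$, define $[\cI,\alpha]\in\Lambda$ by pushing $\alpha\cap[\cV(\cI)]^\vir$ to $\cV$ and restricting to $\cV^\circ$.

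\begin{Lemma}\label{lm:localization}
Suppose that $\cT$ is a fiber product as above, with fiber $T$ over the bundle of type $e$. Let $\mathrm{Ob}$ be the sum of the bundles $H^1(S,\cO(D))\otimes\cO(1)$ over the linear systems $|D|$ among the factors of $T$. Then
\[ [\cI,\alpha]_e=\sum_{p}\alpha|_p\,\frac{\eu(\mathrm{Ob}_p)}{\eu(T_pT)}\,\frac{\eu(R\Gamma(L))}{\eu(R\Gamma(L\otimes\cI_p))}, \]
where $p$ runs over the fixed points of the maximal torus in $T$.
\end{Lemma}

\begin{proof}
Let $\iota:\cB_e\to\cB$ be the inclusion. By the excess intersection formula \cite[6.3]{Ful} and \eqref{eq:normal}, the Gysin map $\iota^!$ sends $\beta\in\Lambda$ to $O_e\beta_e$. On the other hand, $\iota^![\cT]^\vir=\eu(\mathrm{Ob})\cap[T]$.

The variety $T$ is smooth and projective with finitely many fixed points, so $[T]=\sum_p[p]/\eu(T_pT)$ by localization \cite{EGloc}. Over a point $p$, the virtual class of $\cV(\cI)$ is
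\[ \eu(H^1(L\otimes\cI_p))\cap[H^0(L\otimes\cI_p)]. \]
The class of this subspace of $H^0(L)$ is $\eu(H^0(L))/\eu(H^0(L\otimes\cI_p))$. Summing over $p$ and dividing by $O_e$ gives the formula.
\end{proof}

On a factor $|k,d|$, the fixed points correspond to the zeros $u_0$ of the function $u\mapsto[k,d;u]_e$, which are all simple. The weighted sum over them is the operator
\[ \oint^u_{k,d}\phi:=\sum_{u_0}\operatorname*{Res}_{u=u_0}\frac{\phi(u)\,du}{[k,d;u]_e}. \]

\subsection{Generators}
Let $f>0$ and let $C$ be the universal divisor over $|1,-f/2|$. On this stack we write $t$ instead of $u$, so that $C$ has class
\[ \gamma=t-\tfrac f2z-\tfrac12\theta. \]

\begin{Lemma}\label{lm:stratum}
Over $\cB_{\leq f}$, the reduced stack of $|1,-f/2|$ is $\cB_f$, with $C=\Delta$, and its virtual class is a positive multiple of $[\cB_f]$. The class of $\cB_f$ in $\cB_{\leq f}$ lies in the image of $A$.
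\end{Lemma}

\begin{proof}
The only effective divisor of this bidegree in types $\leq f$ is $\Delta\subset\bF_f$. The expected relative dimension is $\chi(\cO(C))-1=1-f$, and $\cB_f$ has codimension $f-1$. This gives the first claim. The virtual class pushes forward to $c_{f-1}(D^1-D^0)$, which lies in the image of $A$ by Grothendieck--Riemann--Roch. (The second claim is also part of Larson's description of the Chow ring of $\cB$ in \cite{Lar}.)
\end{proof}

For $\phi\in A[t]$, set $\sigma_f[\phi]=[\cO(-C),\phi]$. This class has degree $n-2f+\deg\phi$, and it vanishes on $\cV^\circ_{\leq f-2}$. For $e=f+2j$ with $j\geq0$, Lemma \ref{lm:localization} gives
\begin{equation}\label{eq:sigma}
\begin{aligned}
\sigma_f[\phi]_e&=\oint^t_{1,-f/2}\phi\,\frac{[6,n;\tau]_e}{[5,n+\frac f2;\tau-t]_e}\\
&=\br{\tau-3w}_{n-3e}\sum_r\frac{\phi(rz-\frac w2)}{\br{rz-w}_{j-e}\prod_{r'\neq r}(rz-r'z)}\prod_{i=-2}^3\frac{\br{\tau+iw}_{n+ie}}{\br{\tau+iw-rz}_{n+ie-j}}.
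\end{aligned}
\end{equation}
Here $r$ and $r'$ run over $-j,-j+2,\dots,j$. For $f$ high, we set $\zeta_f=\sigma_f[1]$.

\begin{Prop}\label{prop:generators}
The class $\zeta_f$ is the fundamental class of the closure of $\cV_f^\circ$. As an $A$-module, $\Lambda$ is generated by $1$ and the $\zeta_f$.
\end{Prop}

\begin{proof}
The class $\zeta_f$ is supported on the locus where $s$ vanishes on some $C$. Let $e=f+2j$ with $j>0$. In $\cV_e^\circ$, this locus consists of the sections vanishing on $j$ fibers. If it is nonempty, then $L(-\Delta-jF)$ has nonnegative degree on $\Delta$, so $j$ given fibers impose $6j$ conditions. Its codimension in $\cV^\circ$ is therefore at least $m_e+5j=m_f+j$. Hence $\zeta_f$ is a multiple of the class of the closure of $\cV_f^\circ$.

By \eqref{eq:sigma} and \eqref{eq:euler}, we have $(\zeta_f)_f=\br{-w}_{f-2}/O_f=\eu(\nu_f)$. So the multiple is $1$.

If $e$ is not high, the class of $\cV_e^\circ$ in $\cV^\circ_{\leq e}$ is the pullback of $[\cB_e]$, which lies in the image of $A$. Since $A\to\bar A_e$ is always surjective, the second claim follows from \eqref{eq:AB} by induction on $e$.
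\end{proof}

\section{Relations coming from $\cD$}\label{sec:relations}

We now compute the image of $\CH_*(\cD)$ in $\Lambda$. We cover $\cD$ by families of ideals, compute their classes, and prove in Proposition \ref{prop:complete} that there are no further relations. The main result, Theorem \ref{thm:main}, follows.

\subsection{Families covering $\cD$}
A singular point $p$ of a reduced curve on a smooth surface fails to be simple exactly when it has multiplicity at least four, or is a triple point with an infinitely near triple point \cite[II.8]{BHPV}. Equivalently, the equation of the curve lies in $\fm_p^4$, or in $I_\xi^3$ for a subscheme $\xi$ of length two supported at $p$.

The \emph{families of the first kind} are
\[ \fm_p^4,\qquad I_\xi^3,\qquad\cO(-2F),\qquad\cO(-2D). \]
They are parametrized by $\cS$, $\cF$, $\cP$ and $|k,d|$ respectively, where $1\leq k\leq3$ and $0\leq d\leq n$.

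For each type $f>0$, the \emph{families of the second kind of level $f$} depend in addition on $C\in|1,-f/2|$. They are the products of $\cO(-C)$ with the ideals above, where now $k\leq2$. If $n-2f\geq3$, we also include
\[ \cO(-C)\,\fm_p^3\quad(p\in C),\qquad\qquad \cO(-C)\,I_\xi^2\quad(\xi\subset C). \]
For each of these families, the image of $\cV(\cI)$ is disjoint from $\cH$.

These ideals do not always impose independent conditions on $H^0(L)$. The next Lemma shows that they can only fail to do so by forcing a further copy of $\Delta$ into the curve.

\begin{Lemma}\label{lm:vanishing}
Let $L'$ be $L$ or, if $e>0$, possibly $L(-\Delta)$. Let $\mathfrak a\subset\cO_S$ be an ideal containing $\fm_p^6$. Suppose that $e=0$, or that $L'\otimes\mathfrak a$ has a section which does not vanish identically on $\Delta$. Then $H^1(L'\otimes\mathfrak a)=0$.
\end{Lemma}

\begin{proof}
If $e>0$ and $p\in\Delta$, set $\Gamma=\Delta$. Otherwise let $\Gamma$ be a section through $p$ with $\Gamma^2=e$. Set $\mathfrak a_i=(\mathfrak a:\cO(-i\Gamma))$, and let $r_i$ be the colength of $\mathfrak a_i\cO_\Gamma$. The $r_i$ are nonincreasing, $r_i\leq 6-i$ for $i\leq6$, and there are exact sequences
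\[ 0\to L'(-(i+1)\Gamma)\otimes\mathfrak a_{i+1}\to L'(-i\Gamma)\otimes\mathfrak a_i\to L'(-i\Gamma)|_\Gamma(-r_ip)\to0. \]
Let $k=L'\cdot F\in\{5,6\}$. Then $\mathfrak a_{k+1}=\cO_S$, and $L'(-(k+1)\Gamma)$ has no cohomology. It suffices to show that the terms on the right have degree at least $-1$ for $0\leq i\leq k$.

In the first case their degree is $L'\cdot\Delta+ie-r_i\geq L'\cdot\Delta-r_0$, which is nonnegative by hypothesis.

In the second case their degree is at least $n+(3-i)e-(6-i)$. This is nonnegative for $i\leq4$, and it equals $n-2e-1\geq-1$ for $i=5$. The value $i=6$ occurs only if $L'=L$. It gives $n-3e=L\cdot\Delta$, which is nonnegative by hypothesis.
\end{proof}

\subsection{Computation of the classes}
With indices $i,j\geq0$, define
\begin{gather*}
P_k(y)=\prod_{i+j<k}(y+i\theta-2jz),\qquad \Phi_k(y)=\prod_{i\leq k,\ j\leq1}(y+i\theta-2jz),\\
Q_k(y)=\prod_{i+2j<2k}\bigl(y+ix+j(\theta-2z-x)\bigr).
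\end{gather*}
Consider a line bundle of class $y$ on $\cS$. Filtering by monomials in local coordinates shows that $P_k(y)$ and $Q_k(y)$ are the top Chern classes of its bundles of sections modulo $\fm_p^k$ and modulo $I_\xi^k$. If it has degree $k$ on the fibers, then $\Phi_k(y)$ is a class on $\cP$, the top Chern class of its bundle of sections on $2F$.

Using \eqref{eq:classes} and \eqref{eq:x}, write a polynomial in $z,\theta,x$ over $A[t]$ in the basis $z^i\theta^jx^k$ with $i,j,k\in\{0,1\}$. We call the resulting elements of $A[t]$ its \emph{coefficients}.

\begin{Def}\label{def:relations}
Let $I\subset\Lambda$ be the $A$-submodule generated by the following classes.
\begin{itemize}
\item[(R1)] The $4+8+2$ coefficients of $P_4(\ell)$, $Q_3(\ell)$ and $\Phi_6(\ell)$.
\item[(R2)] The classes $\sigma_f[\phi]$ for $f>0$, where $\phi$ is a coefficient of
\[ P_4(\ell-\gamma),\qquad Q_3(\ell-\gamma),\qquad\Phi_5(\ell-\gamma), \]
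or, if $n-2f\geq3$, of $P_1(\gamma)P_3(\ell-\gamma)$ or $Q_1(\gamma)Q_2(\ell-\gamma)$.
\item[(R3)] The classes whose components are
\begin{gather*}
\oint^u_{k,d}u^i\,\frac{[6,n;\tau]_e}{[6-2k,n-2d;\tau-2u]_e}\qquad(1\leq k\leq3),\\
\oint^t_{1,-f/2}\oint^u_{k,d}u^i\,\frac{[6,n;\tau]_e}{[5-2k,n+\frac f2-2d;\tau-t-2u]_e}\qquad(1\leq k\leq2,\ f>0),
\end{gather*}
where $d\in\frac{kn}2+\bZ$, $0\leq d\leq n$ and $0\leq i<(k+1)(d+1)$.
\end{itemize}
We denote by $J\subset A$ the ideal generated by (R1).
\end{Def}

\begin{Lemma}\label{lm:classes}
The module $I$ is spanned by the classes $[\cI,\alpha]$, where $\cI$ is a family of the first or second kind. Here $\alpha$ is a polynomial over $A$ in those of $z,\theta,x,u$ which are defined on the parameter stack, of degree less than $(k+1)(d+1)$ in $u$.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{lm:localization}. The families involving $D$ give (R3) directly.

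For the other families of the first kind, the last factor in Lemma \ref{lm:localization} is $P_4(\ell)$, $Q_3(\ell)$ or $\Phi_6(\ell)$. So $[\cI,\alpha]$ has the same components as the pushforward to $\cB$ of $\alpha$ times this polynomial. The two classes agree by Proposition \ref{prop:inject}. The pushforward pairing on an iterated projective bundle is perfect, so these classes span the same $A$-module as the coefficients.

In the same way, the other families of the second kind give (R2). The factors $P_1(\gamma)$ and $Q_1(\gamma)$ are the top Chern classes of the bundles cutting out the conditions $p\in C$ and $\xi\subset C$.
\end{proof}

We record the degrees of these relations. Those in (R1) have degrees between $8$ and $14$. Those in (R2) have degree at least $\max(8,n-2f+5)$. Those in (R3) have degrees
\[ k(2n+1)+(13-5k)d+i\quad\text{and}\quad n-2f+k(2n+f+1)+(11-5k)d+i, \]
which are at least $2n+1$.

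\subsection{Proof of the main result}
The cycles defining the classes of Lemma \ref{lm:classes} are supported on $\cD$. Let $\tilde I\subset\CH_*(\cD)$ be the $A$-module that they span.

\begin{Prop}\label{prop:complete}
We have $\tilde I=\CH_*(\cD)$.
\end{Prop}

\begin{proof}
By excision and induction on $e$, it is enough to show that the image of $\CH_*(\cD_e)\to\CH_*(\cD_{\leq e})$ lies in the restriction of $\tilde I$.

Fix $e$. Consider the families of the first kind restricted to $\cB_e$, and those of the second kind of level $e$ with $C=\Delta$. Their classes in $\CH_*(\cD_e)$ push forward into the restriction of $\tilde I$. For the second kind, this is the first part of Lemma \ref{lm:stratum}. For the first kind, applying $\iota^!$ and pushing forward is multiplication by $[\cB_e]$, which lies in the image of $A$. It remains to show that these classes generate $\CH_*(\cD_e)$.

We use the following observation. Let $T$ be the fiber of one of the parameter stacks, and assume that $H^1(\cO(D))=0$ if $T=|D|$. Then $T$ is $\bP^1$, $S$, $\bP(T_S)$, $\Delta$ or $|D|$, and its virtual class is its fundamental class. Its equivariant Chow ring is spanned by the classes $\alpha$ of Lemma \ref{lm:classes}. Over the open subset of $T$ where $H^1(L\otimes\cI_p)=0$, the stack $\cV(\cI)_e$ is a vector bundle, and its virtual class is its fundamental class. Therefore the classes $\alpha\cap[\cV(\cI)_e]^\vir$ span the Chow groups of any open substack on which this $H^1$ vanishes.

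Let $Z\subset\cD_e$ be the closed substack where $s$ vanishes on $\Delta$, with $Z=\emptyset$ if $e=0$. Proper surjective maps are surjective on rational Chow groups. So it suffices to cover $\cD_e\smallsetminus Z$ and $Z$ by families whose $H^1$ vanishes over these loci.

\emph{The open part.} If $s\in\cD_e\smallsetminus Z$, then $s$ lies in some $\fm_p^4$ or $I_\xi^3$, or it is nonzero and vanishes on twice an irreducible curve $D$. In the first two cases, Lemma \ref{lm:vanishing} gives the vanishing of $H^1$.

In the last case, $D$ and $L(-2D)$ have nonnegative degree on $\Delta$ and on $F$. Hence both have $H^1=0$. Moreover $D$ is either a fiber or of bidegree $(k,d)$ with $1\leq k\leq3$ and $0\leq d\leq n$. So the families of the first kind, with the bidegrees that occur in this way, give the required cover.

\emph{The closed part.} If $s\in Z$, its divisor is $B=\Delta+B'$. By the definition of $\cV^\circ$, the curve $B'$ does not contain $\Delta$. If $B$ is nonreduced, or has a non-simple point outside $\Delta$, then so does $B'$.

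Suppose instead that $B$ has a non-simple point $p\in\Delta$. If its multiplicity is at least four, then the equation of $B'$ lies in $\fm_p^3$. Otherwise the equation of $B$ lies in some $I_\xi^3$, and its tangent cone is three times the direction of $\xi$. So $\xi\subset\Delta$. Choose local coordinates with $\Delta=\{y_2=0\}$ and $I_\xi=(y_1^2,y_2)$. Dividing by $y_2$ shows that the equation of $B'$ lies in $I_\xi^2$. In both cases $n-2e=B'\cdot\Delta\geq3$.

Thus $Z$ is covered by the families of the second kind of level $e$. Their $H^1$ vanishes over $\cV_e^\circ$. For the ideals involving points, this is Lemma \ref{lm:vanishing} with $L'=L(-\Delta)$. For multiple components, we argue as for the open part.
\end{proof}

By Proposition \ref{prop:gerbe}, there is an exact sequence
\[ \CH_*(\cD)\longrightarrow\Lambda\longrightarrow\CH^*(\cM)\longrightarrow0. \]
The middle term is given by Propositions \ref{prop:inject} and \ref{prop:generators}. The image of the first map is $I$, by Lemma \ref{lm:classes} and Proposition \ref{prop:complete}.

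To compare with cohomology, we use an argument of Totaro \cite{Tot}. The lowest weight parts $W_{-2j}H^{\mathrm{BM}}_{2j}$ of rational Borel--Moore homology satisfy right exact excision, homotopy invariance and the projective bundle formula. They are also surjective under proper surjective maps, as follows from \cite[8.2.5]{Del} after compactifying. So the proofs of Propositions \ref{prop:generators} and \ref{prop:complete} show that the cycle class map onto these groups is surjective for $\cV^\circ$ and for $\cD$.

For $\cV^\circ$ it is also injective. Indeed, $\Lambda$ embeds in $\prod_e\bar A_e$, and $\bar A_e$ embeds in $H^*(\cV_e^\circ,\bQ)$ by the Gysin sequence. Comparing the two excision sequences shows that the cycle class map is bijective for $\cH$. We have proved the following statement.

\begin{theorem}\label{thm:main}
Let $p_g\geq7$ and $n=p_g+2$. Let $A=\bQ[\tau,a,b,c]$ act on $\prod_eA_e/(U_e)$ through \eqref{eq:restriction}.
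\begin{enumerate}
\item The $A$-submodule $\Lambda$ generated by $1$ and by the elements $\zeta_f=\sigma_f[1]$ of \eqref{eq:sigma}, for $f$ high, is a subring. The submodule $I$ generated by {\rm(R1)--(R3)} is an ideal of $\Lambda$, and
\[ \CH^*(\cM)\simeq\Lambda/I. \]
\item The image of $A$ is $R^*(\cM)$, and $\zeta_f$ is the class of the closure of the locus of surfaces of type $f$.
\item The cycle class map $\CH^i(\cM)\to W_{2i}H^{2i}(\cM,\bQ)$ is an isomorphism for all $i$.
\end{enumerate}
\end{theorem}

\section{Tautological classes, vanishing and complete subvarieties}\label{sec:consequences}

In this Section we deduce the rest of Theorems \ref{intro:main} and \ref{intro:consequences} from Theorem \ref{thm:main}.

\subsection{Betti numbers}
By \eqref{eq:AB}, the Hilbert series of $\Lambda$ is
\begin{equation}\label{eq:hilbert}
\frac{\epsilon}{(1-q)(1-q^2)^2}+\sum_{e>0}\frac{q^{m_e}-q^{2n-4e+1}}{(1-q)^2(1-q^2)},
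\end{equation}
where $\epsilon=1$ for $n$ even and $\epsilon=0$ for $n$ odd. All relations have degree at least $8$, so \eqref{eq:hilbert} gives $\dim\CH^i(\cM)$ for $i\leq7$. For $p_g\geq22$ the values are as follows.
\[
\begin{array}{c|cccccccc}
p_g\bmod4&i=0&1&2&3&4&5&6&7\\ \hline
0&1&2&6&10&18&25&38&50\\
1&1&3&7&11&18&26&38&51\\
2&2&3&7&10&18&25&38&50\\
3&1&2&5&9&16&24&36&49
\end{array}
\]

\begin{Lemma}\label{lm:free}
The map $A\to\CH^*(\cV^\circ_{\leq e_0})$ is an isomorphism in degrees at most $e_0$.
\end{Lemma}

\begin{proof}
It is surjective by Proposition \ref{prop:generators}. The Hilbert series of the target is the part of \eqref{eq:hilbert} with $e\leq e_0$. For $0<e\leq e_0$ we have $m_e=e-1$, and $2n-4e+1>e_0$ by \eqref{eq:e0}. So this series is congruent to $(1-q)^{-2}(1-q^2)^{-2}$ modulo $q^{e_0+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:consequences}(2)]
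Fix $i$ and the class of $n$ modulo $4$, and let $n$ be large. By Lemma \ref{lm:free} and the proof of Proposition \ref{prop:inject}, $\Lambda^i$ embeds in $A^i\oplus\bigoplus_m\bar A_e^{\,i}$. The sum runs over the types $e=(n-m)/2$ with $m\leq i$. In turn, $\bar A_e$ embeds in $\bQ[w,z]^{m+1}$ through the substitutions $\tau=2w+hz$, for $h=-m,-m+2,\dots,m$.

The spaces $\Lambda^i$ and $I^i$ are spanned by monomial multiples of $1$, of (R1), and of classes $\sigma_f[\phi]$ with $n-2f\leq i$. These finite lists are indexed independently of $n$. We claim that the coordinates of their members are fixed rational functions of $(n,w,z)$.

This is clear for elements of $A$. In \eqref{eq:sigma}, each quotient in the last product telescopes to $j$ linear factors. After the substitution, the quotient $\br{hz-w}_{m-e}/\br{rz-w}_{j-e}$ also telescopes, because $h\equiv m$ and $r\equiv j$ modulo $2$. In each case the number of factors left is independent of $n$, and their coefficients are affine in $n$. This proves the claim.

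After clearing denominators, $\dim\Lambda^i$ and $\dim I^i$ are the ranks of two matrices with entries in $\bQ[n]$. They are therefore constant for large $n$.
\end{proof}

\subsection{Non-tautological classes}

\begin{proof}[Proof of Theorem \ref{intro:main} and of Theorem \ref{intro:consequences}(1)]
Parts (3) and (4) of Theorem \ref{intro:main} are contained in Theorem \ref{thm:main}.

Restrict $I$ to $\cV^\circ_{\leq e_0}$. The relations (R2) with $f>e_0$ vanish there. Those with $f\leq e_0$ have degree at least $n-2e_0+5>e_0$, and the relations (R3) also have degree greater than $e_0$. By Lemma \ref{lm:free},
\begin{equation}\label{eq:stable}
R^i(\cM)=(A/J)^i\qquad\text{for }i\leq e_0.
\end{equation}
Together with Proposition \ref{prop:taut}, this proves part (1).

The degrees $m=n-2f$ of the $\zeta_f$ are those listed in part (2), and they are at most $e_0$. The generator $1$ cannot be omitted, since all the $\zeta_f$ vanish on $\cH_{\leq e_0}$. Suppose that $\zeta_f$ could be omitted. For degree reasons, we would have
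\[ \zeta_f\in A+\sum_{f'>f}A\zeta_{f'}+I. \]
Restrict this to $\cV^\circ_{\leq f}$. There the $\zeta_{f'}$ vanish, and each of the relations (R2) and (R3) either vanishes or has degree greater than $m$. Hence $\zeta_f$ agrees on $\cV^\circ_{\leq f}$ with an element $r\in A^m$. Restricting further to $\cV^\circ_{\leq e_0}$ gives $r=0$, by Lemma \ref{lm:free}. But $(\zeta_f)_f=\eu(\nu_f)\neq0$. This contradiction proves part (2).

The Chow ring of $\cM^{\mathrm I}$ is the quotient of $\CH^*(\cM)$ by $A\zeta_{n/2}$ if $4$ divides $n$, and is $\CH^*(\cM)$ otherwise. So it is tautological exactly when there is no $m\equiv2-p_g\bmod4$ with $0<m<p_g/3$. This happens only for $p_g=7$ and $p_g=10$.
\end{proof}

\subsection{Vanishing}
Set $\tau_\pm=\tau\pm nz$. We have
\[ P_4(\ell)=\tau_+\Psi(z,\theta),\qquad\Psi(z,\theta)=\prod_{k=1}^3\prod_{j=0}^k\bigl(\tau+(n-2j)z-k\theta\bigr). \]

\begin{Lemma}\label{lm:zeros}
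Let $\tau,z,\theta$ be complex numbers with $\Psi(z,\theta)=\Psi(z,-\theta)=0$. Then $\tau_+=rz$ with $0\leq r\leq6$, and $\theta$ is a rational multiple of $z$.
\end{Lemma}

\begin{proof}
We have $\tau_+=2jz+k\theta=2j'z-k'\theta$, where $0\leq j\leq k$, $0\leq j'\leq k'$ and $1\leq k,k'\leq3$. Eliminating $\theta$ gives
\[ r=\frac{2(jk'+j'k)}{k+k'}\leq\frac{4kk'}{k+k'}\leq6. \]
The claim on $\theta$ follows.
\end{proof}

\begin{Lemma}\label{lm:line}
The zero set of $J$ in $\bC^4$ is the line $\tau=b=c=0$. This line is already cut out by the coefficients of $P_4(\ell)$.
\end{Lemma}

\begin{proof}
At a point of this line, the algebra generated by $z,\theta,x$ is local of length $8$. Each of the three products in (R1) has at least ten factors in its maximal ideal, so it vanishes.

Conversely, suppose that $P_4(\ell)=0$ in $\bC[z,\theta]/(z^2-c,\theta^2-b-az)$. Let $z_0$ be a square root of $c$. Evaluating at $z=\pm z_0$ and using Lemma \ref{lm:zeros}, we get
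\[ \tau+nz_0=rz_0,\qquad \tau-nz_0=-r'z_0,\qquad 0\leq r,r'\leq6. \]
Since $2n>12$, this forces $z_0=\tau=0$. If $b\neq0$, then $\theta$ is a unit and $z$ is nilpotent, so $\Psi$ is a unit. This would give $nz=0$ in the algebra, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:consequences}(3)]
By Lemma \ref{lm:line}, $A/J$ surjects onto $\bQ[a]$, and $\kappa_1$ maps to $a/2$. So $\kappa_1^i\neq0$ for $i\leq e_0$, by \eqref{eq:stable}.

By Lemma \ref{lm:line} and \eqref{eq:restriction}, the coefficients of $P_4(\ell)$, viewed in $\bQ[\tau,w,z]$, vanish simultaneously only at the origin. They have degree at most $10$. So their ideal contains a regular sequence of three forms of degree $10$, and hence all forms of degree at least $28$. The ring $\bQ[\tau,w,z]$ is free over $A_e$, with a basis containing $z$. Therefore $A_e/JA_e$ vanishes in degrees above $26$.

By \eqref{eq:AB}, the module $\Lambda/J\Lambda$ has a filtration whose graded pieces are quotients of the $A_e/JA_e$, shifted by $m_e\leq p_g/3$. It therefore vanishes in degrees above $p_g/3+26$.
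\end{proof}

This proof also shows that the relations (R3) can be omitted when $p_g\geq13$, since then $2n+1>p_g/3+26$.

\subsection{Complete subvarieties}
The order of nilpotence of $\kappa_1$ grows with $p_g$. We obtain a uniform bound by using $\tau$ instead.

\begin{Lemma}\label{lm:tau}
We have $\tau^{35}=0$ in $\CH^*(\cM)$.
\end{Lemma}

\begin{proof}
Adjoin to $\CH^*(\cM)$ elements $z,\theta_+,\theta_-$ with $z^2=c$ and $\theta_\pm^2=b\pm az$. This extension is free, and in it we have
\[ \tau_+\Psi(z,\pm\theta_+)=0,\qquad\tau_-\Psi(-z,\pm\theta_-)=0. \]
Regard the four factors $\Psi$ as forms of degree $9$ in $\bQ[\tau,z,\theta_+,\theta_-]$. By Lemma \ref{lm:zeros} and $2n>12$, they have no common zero except the origin. So their ideal contains all forms of degree $33$, and $\tau_+\tau_-$ annihilates every such form.

Similarly, $\Psi(z,\theta_+)$, $\Psi(z,-\theta_+)$ and $\tau_-$ have no common zero in $\bC^3$ except the origin. Their ideal contains all forms of degree at least $17$, in particular $\tau_+^{34}$. Hence $\tau_+^{35}$ is the product of $\tau_+\tau_-$ with a form of degree $33$, so it vanishes. By symmetry $\tau_-^{35}=0$. Thus $(\tau_++\tau_-)^{35}=0$.
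\end{proof}

The next Lemma adapts to genus two the stability argument that Miranda \cite{Mir} gave for elliptic surfaces.

\begin{Lemma}\label{lm:ample}
There is a quasi-finite morphism from $\cH$ to a projective variety which pulls back an ample class to a positive multiple of $\tau$.
\end{Lemma}

\begin{proof}
Let $I_2,I_4,I_6,I_{10}$ be the classical invariants of binary sextics \cite{Igu}. They cut out the unstable sextics, $I_{10}$ is the discriminant, and they separate smooth curves of genus two. They give sections $I_k(s)$ of $(\det E)^k$, hence a point of
\[ W=\bigoplus_{k=2,4,6,10}H^0(\bP^1,\cO(kn)), \]
defined up to $\SL_2\times\mathbb G_m$. Fix $p\in\bP^1$ and set $\delta=\min_k\operatorname{ord}_p(I_k(s))/k$. We claim that $\delta<2$.

Let $\pi$ be a local parameter at $p$. We apply semistable reduction \cite[Lemma 5.3]{Mum2}: over a suitable ring $R=\bC[[\pi^{1/N}]]$, the sextic $s$ is equivalent under $\SL_2(\operatorname{Frac}R)$ to a multiple of an integral sextic with semistable reduction. That multiple has valuation $\delta$. By the Cartan decomposition, there are an affine coordinate $y$ on $\bP^1_R$ and a rational number $r\geq0$ such that
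\[ s=\pi^{\delta+6r}s_1(y/\pi^{2r}),\qquad s_1\in R[y]. \]
The monomial valuation with $v(\pi)=1$ and $v(y)=2r$ therefore satisfies $v(s)\geq\delta+6r$.

At the center of $v$, the pullback of $\omega_X$ is generated by
\[ \frac{d\pi\wedge dy}{\sqrt s}=\frac{\pi y}{\sqrt s}\cdot\frac{d\pi}\pi\wedge\frac{dy}y. \]
Since $X$ has canonical singularities, this form is regular along any divisor over $v$. The logarithmic form on the right has a simple pole there. Hence $1+2r>v(s)/2$, which gives $\delta<2-2r$ and proves the claim.

In particular $\delta<n/2$ for all $p$. By the Hilbert--Mumford criterion, our point of $W$ is $\SL_2$-stable. We obtain a morphism $\cH\to\Proj\bC[W]^{\SL_2}$, and it pulls back an ample class to a positive multiple of $\tau$.

By stability, the surfaces in one fiber have the same invariants, after an automorphism of $\bP^1$ and a rescaling. Their genus two fibrations are thus smooth over a common open set $U\subset\bP^1$, and they induce the same map from $U$ to the coarse space of $\cM_2$. Shrink $U$ so that the automorphism groups of the fibers have constant order. The fibrations are then \'etale twists of one another over $U$. There are finitely many such twists, because $\pi_1(U)$ is finitely generated. Each of them determines the canonical model $X$.
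\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:consequences}(4)]
The morphism of Lemma \ref{lm:ample} factors through the coarse space. So $\tau^{\dim Y}$ has positive degree on every complete subvariety $Y$, and Lemma \ref{lm:tau} gives $\dim Y\leq34$.

By Proposition \ref{prop:complete}, $\CH_*(\cD)$ is spanned by cycles of codimension at least $8$ in $\cV^\circ$. Hence $\cD$ has codimension at least $8$. Take $e\in\{0,1\}$, so that $\cV_e^\circ$ is open in $\cV^\circ$. For $e=1$, the sections vanishing on $2\Delta$ have codimension $2n-3>8$. Therefore a general $\bP^7\subset|L|$ consists of reduced curves with simple singularities. It maps to the coarse space, and $\tau$ pulls back to the hyperplane class. This map is therefore finite.
\end{proof}

\section{The Chow ring of the second component}\label{sec:II}

In this last Section we assume that $4$ divides $n$, and we make the relations explicit for $e=n/2$.

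\begin{proof}[Proof of Theorem \ref{intro:II}]
We have $m_e=0$, so $\cV_e^\circ$ is open and closed in $\cV^\circ$, and $(\zeta_e)_e=1$. Moreover $U_e=\tau-2w$, so $\bar A_e=\bQ[\tau,c]$. Every section of $L$ vanishes on $\Delta$. By the proof of Proposition \ref{prop:complete}, the relations are therefore those of level $e$. They consist of the coefficients of $P_4(\ell-\gamma)$, $Q_3(\ell-\gamma)$ and $\Phi_5(\ell-\gamma)$ at $t=-w/2$, together with classes of degree at least $2n+1$.

Set $y=w+ez=\frac12(\tau+nz)$. Then $\theta^2=y^2$ and $\ell-\gamma=\frac52(y-\theta)$. The product $\Phi_5(\ell-\gamma)$ vanishes, because it is divisible by $(y-\theta)(y+\theta)$.

The other two products are determined by their values at $\theta=\pm y$ and $x\in\{\theta,-2z\}$. Both vanish at $\theta=y$. The product $Q_3(\ell-\gamma)$ also vanishes at $x=\theta=-y$, through its factor $\ell-\gamma+5x$. Therefore
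\begin{align*}
P_4(\ell-\gamma)&=\frac{y-\theta}{2y}\prod_{i+j\leq3}\bigl((5-i)y-2jz\bigr),\\
Q_3(\ell-\gamma)&=\frac{y-\theta}{2y}\cdot\frac{x-\theta}{y-2z}\prod_{2i+j\leq5}\bigl((5-i)y-2jz\bigr).
\end{align*}
Let $G=g_8+g_7z$ be the product in the statement, where $v=2y$. Up to nonzero constants, the two expressions are
\[ (y-\theta)\,yG\qquad\text{and}\qquad(y-\theta)(x-\theta)(5y-8z)(2y-3z)G. \]
Modulo $y$ we have $(5y-8z)(2y-3z)\equiv24c$. So their coefficients generate the same ideal as the coefficients of $vG$ and $cG$, namely
\[ (\tau g_7+ng_8,\ \tau g_8+ncg_7,\ cg_7,\ cg_8)=(\tau g_7+ng_8,\ \tau g_8,\ cg_7)=:I'. \]

The forms $g_7$ and $g_8$ vanish simultaneously only at the origin. Indeed, at a common zero with $c\neq0$, the product $G$ vanishes for both square roots of $c$. This gives $2n=r+r'$ with $r,r'\leq12/5$, which is impossible. For $c=0$ we have $g_8=375\,\tau^8$.

So $g_7,g_8$ is a regular sequence. The quotient $(g_7,g_8)/I'$ has basis $g_7,g_8$. The Hilbert series of $\bQ[\tau,c]/I'$ is therefore
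\[ \frac{(1-q^7)(1-q^8)}{(1-q)(1-q^2)}+q^7+q^8. \]
This is a polynomial of degree $12$ with the stated coefficients. In particular the relations of degree at least $2n+1$ already lie in $I'$, and $\CH^*(\cM^{\mathrm{II}})\simeq\bQ[\tau,c]/I'$.
\end{proof}

\end{document}
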